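\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{recollect}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Isov}{\mathrm{Isov}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Stab}{\mathrm{Stab}}
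\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Str}{\mathrm{Str}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Isovariant Poincar\'e Spaces for Finite Groups and the Sharp Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91, 57P10, 57R40, 57S17}

\begin{document}

\begin{abstract}
We define isovariant structures on $G$-Poincar\'e spaces for every finite group $G$ and arbitrary isotropy, and show that under a gap condition they form a highly connected space. This extends the theorem of Kirstein and Kremer on semifree actions, and for groups of odd order it improves their range by one. For semifree actions of groups of even order we compute the homotopy group that obstructs the same improvement. It is an $\bF_2$-vector space of Arf type, and it is nonzero for some smooth manifolds. Both ranges are optimal.
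\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Actions of a finite group $G$ on manifolds are usually constructed in two stages: one finds a homotopical model, and then applies surgery to it. The $G$-Poincar\'e spaces of Hilman, Kirstein and Kremer \cite{HKK} are such models for nonfree actions. Surgery, however, treats one orbit type at a time. It needs the model to be cut along its orbit types, as a smooth $G$-manifold is by tubular neighbourhoods.

Kirstein and Kremer \cite{KK} call such a decomposition an \emph{isovariant structure}. They consider semifree $G$-Poincar\'e spaces $X$, for which it amounts to an equivariant Poincar\'e embedding of $X^G$. Their main theorem says that for $G$ periodic and $X^G$ of codimension at least three, the space $\Isov_G(X)$ of isovariant structures is $k$-connected whenever
\[ k\le \dim X^e-2\dim X^G-3 .\]
This is the homotopical input to Kremer's work on the Nielsen realisation problem \cite{KreN,KreC}, and we know of no stronger result. It leaves two questions. What happens for actions that are not semifree? And can the range, which is one short of that in the Browder--Straus theorem for manifolds \cite{Sch}, be improved? We answer both.

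For $K\le G$ put $X^{>K}=\colim_{H>K}X^H$. Call a component $Z$ of $X^K$ a \emph{stratum} if the part of $X^{>K}$ lying over $Z$ does not map to $Z$ by an equivalence. In a smooth $G$-manifold these are the components of $X^K$ with generic isotropy group $K$. The space $\Isov_G(X)$ is defined for all $X$ in \S\ref{sec:isov}, by iterating the definition of \cite{KK}. Our main result is the following.

\begin{alphThm}\label{thm:A}
Let $G$ be a finite group, $X$ a $G$-Poincar\'e space and $k\ge-1$. Suppose that whenever $K<H$ and a stratum $Z'\subseteq X^H$ maps to a stratum $Z\subseteq X^K$, we have
\begin{enumerate}
\item $\dim Z'+3\le\dim Z$;
\item $k\le \dim Z-2\dim Z'-2$ if $N_H(K)/K$ has odd order, and $k\le\dim Z-2\dim Z'-3$ otherwise.
\end{enumerate}
Then $\Isov_G(X)$ is $k$-connected.
\end{alphThm}

Condition (1) follows from (2) unless $\dim Z\le 3$. For semifree $X$ only the pair $e<G$ occurs. We then recover the theorem of \cite{KK}, without assuming periodicity, and gain one dimension if $|G|$ is odd.

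The distinction by parity is necessary. Let $X$ be semifree, and let $F_0$ be the union of the components of $X^G$ of maximal dimension. A point of $F_0\times_{X^e}F_0$ is a path $\gamma$ in $X^e$ with ends in $F_0$; write $\bar\gamma$ for its reverse. Let $\Arf(X)$ be the $\bF_2$-vector space on $\pi_0(F_0\times_{X^e}F_0)$, modulo the relations
\begin{equation}\label{eq:arf}
[\text{constant path}]=0,\qquad [\gamma]=[\bar\gamma]=[g\gamma]\quad(g\in G),\qquad [\gamma]=\sum_{g^2=1\ne g}[\bar\gamma\cdot g\gamma].
\end{equation}
It vanishes if $|G|$ is odd, if $X^e$ is simply connected, or if $F_0\to X^e$ is $1$-connected.

\begin{alphThm}\label{thm:B}
Let $G\neq 1$ and let $X$ be a semifree $G$-Poincar\'e space with $X^e$ connected of dimension $d$. Suppose that $X^G$ is nonempty and that its components have maximal dimension $m\le d-3$.
\begin{enumerate}
\item If $d=2m+1$, there is a class in $\Arf(X)$ that vanishes if and only if $X$ admits an isovariant structure.
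\item If $d\ge 2m+2$, then $\pi_{d-2m-2}\Isov_G(X)\cong\Arf(X)$. For $d=2m+2$ this is a bijection of sets.
\end{enumerate}
\end{alphThm}

\begin{alphThm}\label{thm:C}
Suppose that $G\ne1$ acts freely on the unit sphere of a real representation of dimension $c\ge3$. Let $m\geq 0$ and $d=m+c$. In each of the following cases there is a closed smooth semifree $G$-manifold $X$ of dimension $d$, with $X^G$ of dimension $m$, that has the stated property.
\begin{enumerate}
\item If $|G|$ is even and $d\ge2m+2$, then $\pi_{d-2m-2}\Isov_G(X)$ is nontrivial.
\item If $|G|$ is odd and $d\ge 2m+1$, then $\pi_{d-2m-1}\Isov_G(X)$ is infinite.
\end{enumerate}
\end{alphThm}

So neither inequality in Theorem~\ref{thm:A}(2) can be relaxed. We leave one point open: we do not know a closed $X$ for which the class in Theorem~\ref{thm:B}(1) is nonzero.

\subsection*{Application: The Browder--Straus range}
For semifree smooth actions, Browder and Straus showed that equivariant homotopy equivalences can be made isovariant when $d\ge2m+2$; see \cite{Sch}. The analogue for Poincar\'e spaces is that $\Isov_G(X)$ is connected, which \cite{KK} proves for $d\ge2m+3$. In codimension at least three, Theorem~\ref{thm:A} gives the classical range for all groups of odd order and any number of orbit types. By Theorem~\ref{thm:C}(1), the analogue is false for $d=2m+2$ and $G=C_2$.

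\subsection*{Application: Aspherical Borel spaces}
Kremer \cite[Theorem 1.2]{KreC} proved that a compact Borel $G$-space with aspherical underlying space is $G$-Poincar\'e as soon as all its fixed point spaces are Poincar\'e. If its strata satisfy Theorem~\ref{thm:A} with $k=-1$, it therefore has an isovariant structure. This extends \cite[Corollary 1.6]{KK}, the homotopical step towards Nielsen realisation, to all finite groups and to actions that are not semifree.

\subsection*{Proof strategy and organisation of the article}
From \cite{KK} we take the plan of destabilising the normal fibration before building the complement, and the use of products with discs to study higher homotopy groups. We use neither their main theorem nor Klein's embedding theorem. We do use Klein's method \cite{Kle99,Kle02a}, which finds the stable type of a complement by duality and then desuspends it fibrewise. Without a group action, the gain of one dimension corresponds to his compression results \cite{Kle02b,Kle26}.

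After the definitions in \S\ref{sec:setup}, we prove a desuspension result in \S\ref{sec:destab}. In \S\ref{sec:compl} we apply it to one stratum at a time. Genuine equivariant duality shows that the stable choices at each stratum are governed by a spectrum of homotopy orbits, which is highly connected. In the critical dimension one cohomological obstruction remains. We compute how it depends on the stable choices, and find a linear term together with one Steenrod square for each involution. This gives the last relation in \eqref{eq:arf}. Similar relations are known from generalised Arf invariants \cite{Wol}; compare also \cite{Hen,CDK}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:sharp}.

\subsection*{Notations and conventions}
Categories are $\infty$-categories, and all limits and colimits are homotopical. Compact means finitely dominated. A space is $(-1)$-connected if it is nonempty, and a map is $k$-connected if its fibres are $(k-1)$-connected. An \emph{equivariant spherical fibration} is a map whose fibre over each $H$-fixed point is a compact $H$-space all of whose fixed point spaces are spheres, $S^{-1}=\varnothing$ included. We write $X_!$ and $X_*$ for the homology and cohomology of $X$ with coefficients in a local system, and $(X,A)_!$, $(X,A)_*$ for the relative versions.

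\section{The setup}\label{sec:setup}

\subsection{Local systems}
For a map $A\to B$ let $\bS[A]\in\Sp^B$ be the local system $b\mapsto\Sigma^\infty_+A_b$, and put $\bS[A,A']=\cofib(\bS[A']\to\bS[A])$. We often suppress restrictions and pushforwards along maps of base spaces. Let $W$ be a finite group. We use four standard facts.

\begin{recollect}\label{rec}
\begin{enumerate}
\item A bounded below $M\in\Sp^B$ has \emph{dimension} at most $n$ if $H^j(M;\Lambda)=0$ for $j>n$ and all local systems $\Lambda$ of abelian groups. If $E$ is $c$-connective, then $\hom(M,E)$ is $(c-n)$-connective with $\pi_{c-n}=H^n(M;\pi_cE)$.
\item If $W$ acts on $B$ and $M\in\Sp^{B_{hW}}$ is compact, the norm is an equivalence $\hom_B(M,E)_{hW}\simeq\hom_{B_{hW}}(M,E)$, as one checks on generators. So $M$ has the dimension of its restriction to $B$. In that degree, the transfer identifies its cohomology with the $W$-coinvariants of the cohomology over $B$.
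\item (Wall \cite{Wal65}, in relative form.) Let $A\to B$ be a map of spaces with $W$-action. Suppose that the space $A$ is compact, that $B$ has finitely many components with finitely presented fundamental groups, and that $\bS[B,A]\in\Sp^{B_{hW}}$ is compact. Then $B$ is a retract under $A$ of a space obtained from $A$ by attaching finitely many free cells.
\item For a $W$-space $X$ let $\Loc_W(X)$ be the category of local systems of genuine equivariant spectra \cite{HKK}. The geometric fixed points $\Phi^J\colon\Loc_W(X)\to\Sp^{X^J}$ are jointly conservative. They commute with pullbacks and with pushforwards $i_!$, and with $X_*$ if $X$ is compact. Call an object \emph{free} if $\Phi^J$ kills it for all $J\ne1$. The free objects form the category $\Sp^{X_{hW}}$, maps out of them can be computed in that category, and $Q^W\simeq Q_{hW}$ for a free $W$-spectrum $Q$.
\end{enumerate}
\end{recollect}

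\subsection{Poincar\'e ads and embeddings}
An \emph{$r$-ad} is a diagram indexed by $[1]^r$, so that a $1$-ad is a pair. We use the same letter $X$ for an ad and its terminal value, and write $\partial X$ for the colimit over the other vertices. The \emph{faces} of $X$ are the subcubes below those vertices.

A \emph{fundamental class} for an ad of compact spaces is an invertible $D_X\in\Sp^X$ with a map $[X]\colon\bS\to(X,\partial X)_!D_X$, such that $[X]$ and its iterated boundaries give Poincar\'e--Lefschetz duality on $X$ and all its faces. It is unique if it exists. See \cite[\S2]{Wal99} and \cite{BHKK} for this and for gluing, sphere bundles and products.

\begin{defn}
An ad $X$ of compact $G$-spaces is \emph{$G$-Poincar\'e} if there are an invertible $D_X\in\Loc_G(X)$ and a map $[X]\colon\bS\to(X,\partial X)_!D_X$ of $G$-spectra whose geometric $K$-fixed points are a fundamental class for the ad $X^K$, for all $K\le G$.
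\end{defn}

By Recollection~\ref{rec}(4), duality then holds for all genuine coefficients. For $r=0$ this is the notion of \cite{HKK}; see Theorem 4.2.9 there. The property passes to faces, to $\partial X$, and to $X^K$ as a $W_GK$-ad. It is preserved by restriction, inflation and induction.

Let $i\colon F\to X$ be a map of ads. A \emph{decomposition} of $X$ along $F$ is a pushout of ads
\[
\begin{tikzcd} L\ar[r]\ar[d] & C\ar[d]\\ F\ar[r,"i"] & X.\end{tikzcd}
\]
It has a \emph{normal spectrum} $\nu_L=\bS[F,L]\in\Loc_G(F)$ and a \emph{collapse} $e_L\colon\bS\to\bS[X,C]\simeq i_!\nu_L$. If $F$ and $X$ are $G$-Poincar\'e, the collapse sends $[X]$ to a class in $(F,\partial F)_!(D_X\otimes\nu_L)$. By duality this is a map
\begin{equation}\label{eq:deg}
D_F\longrightarrow D_X\otimes\nu_L .
\end{equation}
We call the decomposition an \emph{embedding} if $L$ and $C$ are compact, $L\to F$ is an equivariant spherical fibration from which all its faces are pulled back, and \eqref{eq:deg} is an equivalence.

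The last condition can be checked pointwise on geometric fixed points, and \eqref{eq:deg} restricts to the corresponding map for each face. Hence compatible embeddings of the faces glue to an embedding of $\partial F$ in $\partial X$. Extending them to the ad $X$ is the same as extending that embedding to the pair $(X,\partial X)$.

Call $i$ \emph{tame} if, over each component of each $X^K$, either $F^K\to X^K$ is an equivalence of ads or all components of $F^K$ have codimension at least three. For an embedding of a tame map, $L^K$ and $C^K$ are empty in the first case. In the second, $L^K\to F^K$ and its cobase change $C^K\to X^K$ have simply connected fibres.

\begin{lem}\label{lem:emb}
Let $i$ be a tame map of $G$-Poincar\'e ads.
\begin{enumerate}
\item Let $(L,C)$ be a decomposition satisfying all conditions for an embedding except possibly the one on \eqref{eq:deg}. It is an embedding if and only if the $(r+1)$-ad $L\to C$ is $G$-Poincar\'e.
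\item For $G=1$, a map between embeddings of tame maps that is an equivalence on $F$ and $X$ is an equivalence on $L$ and $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $L\to C$ is Poincar\'e, then on fixed points its fundamental class glues with that of the disc bundle $L\to F$ to the fundamental class of $X$. So \eqref{eq:deg} is an equivalence.

Conversely, equip $C$ with the restriction of $D_X$ and the image of $[X]$ in $(X,\partial X\cup F)_!D_X\simeq(C,\partial C\cup L)_!D_X$. Pass to $K$-fixed points. Duality holds for $X$, for the disc bundle, and for $L$. By the five lemma it holds for $C$ with coefficients pulled back from $X$, and likewise for the faces. This suffices, because $C\to X$ is $2$-connected wherever $C$ is nonempty; cf.\ \cite[Theorem 2.1]{Wal67}.

(2) By \eqref{eq:deg} the map is an equivalence on $\nu_L$, hence on $i_!\nu_L\simeq\bS[X,C]$. So it is a homology equivalence on the fibres of $L\to F$ and $C\to X$, which are empty or simply connected.
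\end{proof}

For a map $i$ of $G$-Poincar\'e pairs, with boundary $i^\partial$, and $\xi\in\Loc_G(F)$, put
\[ R(\xi)=X_*(i_!\xi)\times_{\partial X_*(i_!\xi)}\partial X_*(i^\partial_!\xi).\]
The collapses of a decomposition of pairs and of its boundary form an element of $R(\nu_L)$. Call an element of $R(\mu)$ \emph{universal} if the induced map $\hom_F(\mu,\xi)\to R(\xi)$ is an equivalence for all $\xi$.

\begin{lem}\label{lem:univ}
There is a contractible space of pairs $(\nu,e)$ with $e\in R(\nu)$ universal, and $\nu\simeq D_F\otimes D_X^{-1}$. The boundary and the geometric fixed points of $e$ are universal. The collapse of a decomposition is universal if and only if \eqref{eq:deg} is an equivalence.
\end{lem}

\begin{proof}
Cap product with $[X]$ gives
\[R(\xi)\simeq\cofib\bigl(\partial F_!(D_X\otimes\xi)\to X_!(D_X\otimes i_!\xi)\bigr)\simeq(F,\partial F)_!(D_X\otimes\xi),\]
compatibly with boundaries and fixed points. It takes the collapse to the collapsed fundamental class. By duality for $F$, the last term is $\hom_F(D_F\otimes D_X^{-1},\xi)$. Now apply the Yoneda lemma.
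\end{proof}

\subsection{Isovariant $G$-Poincar\'e spaces}\label{sec:isov}
We filter by the order of the isotropy groups. Define categories $\cI_j$, with functors $|-|$ to $G$-spaces whose isotropy groups have order at most $j$, as follows. The category $\cI_0$ is a point, with realisation $\varnothing$. An object $\cY$ of $\cI_j$ consists of
\begin{itemize}
\item a $G$-space $F$ all of whose isotropy groups have order exactly $j$,
\item a morphism $L\to C$ in $\cI_{j-1}$, and
\item a $G$-map $|L|\to F$.
\end{itemize}
Its realisation is $|\cY|=F\cup_{|L|}|C|$. Note that $F=\coprod_{|H|=j}|\cY|^H$ depends only on $|\cY|$.

\begin{defn}
Every ad in $\cI_0$ is \emph{Poincar\'e}. An $r$-ad $\cY$ in $\cI_j$ is \emph{Poincar\'e} if
\begin{enumerate}
\item $|\cY|$ is a $G$-Poincar\'e ad;
\item $|L|\to F$ is an equivariant spherical fibration from which all its faces are pulled back;
\item the $(r+1)$-ad $L\to C$ in $\cI_{j-1}$ is Poincar\'e.
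\end{enumerate}
For a $G$-Poincar\'e space $X$, let $\Isov_G(X)$ be the space of Poincar\'e objects $\cY\in\cI_{|G|}$ with an equivalence $|\cY|\simeq X$.
\end{defn}

Faces of Poincar\'e ads are Poincar\'e, by induction on $j$. A closed smooth $G$-manifold has an isovariant structure: remove a tubular neighbourhood of the points with isotropy of maximal order, and repeat with the resulting manifold with corners. Unwinding the recursion gives a diagram indexed by chains of subgroups, as in Yeakel's isovariant homotopy theory \cite{Yea}. We shall not need this description.

\begin{rmk}\label{rmk:sf}
Let $X$ be semifree with $X^G\to X$ tame. By Lemma~\ref{lem:emb}(1), the first step of an isovariant structure is an embedding of $X^G$. For $K\neq e$ the spaces $|L|^K$ and $|C|^K$ are empty, so the later steps involve no choice. Thus $\Isov_G(X)$ is the space of embeddings of $X^G$ in $X$, which is the space defined in \cite{KK}.
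\end{rmk}

\subsection{Strata}\label{sec:strata}
Fix a $G$-Poincar\'e space $X_0$ satisfying condition (1) of Theorem~\ref{thm:A}. Let $\Pi$ be the poset of pairs $a=(K,Z_a)$, where $Z_a$ is a component of $X_0^K$, with $(K,Z)\le(H,Z')$ if $K\le H$ and $Z'$ maps to $Z$. Put $n_a=\dim Z_a$, and let $\Str_{>a}$ be the poset of strata above $a$. For a $G$-space or ad $X$ over $X_0$, let $X(a)$ be the part of $X^K$ over $Z_a$. The part of $X^{>K}$ over $Z_a$ is $X({>}a)=\colim_{b>a}X(b)$.

We use the following estimate. Let $b\mapsto M_b$ be a contravariant diagram of local systems on $\Str_{>a}$, where $M_b$ has dimension at most $n_b-t$. Its colimit is filtered with layers sums of $\Sigma^pM_{b_p}$, indexed by chains $b_0<\dots<b_p$. As $p+n_{b_p}\le n_{b_0}$, we get
\begin{equation}\label{eq:dim}
\dim\colim_b M_b\le\max_b\,(n_b-t).
\end{equation}

\begin{lem}\label{lem:strata}
For every $a\in\Pi$ there is a least stratum $\bar a\ge a$, and $Z_{\bar a}\to Z_a$ is an equivalence.
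\end{lem}

\begin{proof}
Argue by downward induction, and assume that $a$ is not a stratum. On the elements $b>a$, the map $b\mapsto\bar b$ is left adjoint to the inclusion of $\Str_{>a}$, and $Z_{\bar b}\simeq Z_b$. By cofinality, $Z_a\simeq X_0({>}a)\simeq\colim_{\Str_{>a}}Z_b$. It remains to see that $\Str_{>a}$ has only one minimal element.

For $b'$ minimal there is a collapse map $Z_a\to Z_{b'}/X_0({>}b')$, which is null on $Z_b$ for all $b\ne b'$. It is nonzero on the mod $2$ fundamental class of $Z_{b'}$, since $X_0({>}b')$ has smaller dimension by \eqref{eq:dim}. Choose $b$ with $n_b$ maximal. Then $n_a\le n_b$ by \eqref{eq:dim}, and the class of $Z_b$ is nonzero in $Z_a$. So $Z_b\to Z_a$ has degree one mod $2$, and is onto in mod $2$ homology. This excludes a second minimal element $b'$.
\end{proof}

\begin{defn}
A $G$-Poincar\'e ad $X$ over $X_0$ is \emph{admissible} if $X(\bar a)\to X(a)$ is an equivalence of ads for all $a$, and there is a $t\ge0$ such that all components of each $X(a)$ have dimension $n_a-t$.
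\end{defn}

The space $X_0$ is admissible, and so are faces of admissible ads. By cofinality, $X({>}a)\simeq\colim_{\Str_{>a}}X(b)$ for admissible $X$.

\begin{lem}\label{lem:adm}
Let $X$ be admissible with isotropy groups of order at most $j$, and put $F=\coprod_{|H|=j}X^H$. Then $F$ is $G$-Poincar\'e and $F\to X$ is tame. For any embedding $(L,C)$, the ads $L$ and $L\to C$ are admissible, with isotropy groups of order less than $j$.
\end{lem}

\begin{proof}
The ad $F$ is a sum of ads $G\times_{N_GH}X^H$, so it is $G$-Poincar\'e. Moreover $F(a)$ is the sum of the $X(b)$ over the strata $b\ge a$ whose group has order $j$. So $F(\bar a)\simeq F(a)$, and $F\to X$ is tame. The rest follows from Lemma~\ref{lem:emb}, the constant for $L$ being $t+1$.
\end{proof}

\section{Destabilisations}\label{sec:destab}

Fix $c\ge3$, a map $A\to B$, and a factorisation $\bS[A]\to E\to\bS$ in $\Sp^B$. Assume that $T=\cofib(E\to\bS)$ is $c$-connective and that $M=\cofib(\bS[A]\to E)$ has dimension at most $n$. A \emph{realisation} is a factorisation $A\to C\to B$, where $C\to B$ has simply connected fibres, with an equivalence $\bS[C]\simeq E$ under $\bS[A]$ and over $\bS$. Let $\Real$ be the space of realisations.

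Let $P\to B$ be the fibrewise fibre of $\Omega^\infty E\to\Omega^\infty\bS$ over $1$. Thus $P_b$ is the space of nullhomotopies of $\bS\to T_b$. It is a torsor under $\Omega^{\infty+1}T_b$, and so is $(c-2)$-connected. Maps $C\to P$ over $B$ correspond to maps $\bS[C]\to E$ over $\bS$. In particular, we have maps $A\to P$ and $\bS[P]\to E$.

Put $N=\fib(\bS[P]\to E)$. Pointwise this is the fibre of the counit $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ at $\Sigma^{-1}T$, whose bottom layer is the quadratic construction. Hence $N$ is $(2c-2)$-connective, and
\[ \Lambda:=\pi_{2c-2}N\cong(\pi\otimes\pi)_{C_2},\qquad\pi=\pi_cT,\]
where $C_2$ swaps the factors with sign $(-1)^{c-1}$. For $\pi=\pi'\oplus\pi''$, the summand $\pi'\otimes\pi''$ of $\Lambda$ is detected by cup products in $P_b$.

Let $\Sec$ be the space of sections of $\bS[P]\to E$ under $\bS[A]$. It is the space of nullhomotopies of a map $o\colon M\to\Sigma N$. Every realisation gives a section. The following is a variant of Klein's truncation and desuspension theorems \cite{Kle99,Kle02a}.

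\begin{prop}\label{prop:desusp}
The map $\Real\to\Sec$ is $(2c-1-n)$-connected. In particular:
\begin{enumerate}
\item $\Real$ is $(2c-3-n)$-connected;
\item if $n=2c-1$, then $\Real$ is nonempty if and only if $o\in H^n(M;\Lambda)$ vanishes;
\item if $n\le2c-2$, then $\pi_{2c-2-n}\Real\cong H^n(M;\Lambda)$, as a torsor if $n=2c-2$.
\end{enumerate}
\end{prop}

\begin{proof}
We first realise a given section $s\colon E\to\bS[P]$ when $n\le2c-1$. Its cofibre is $N$. Attach cells of dimension at most $2c-4$ to $A$ to get a $(2c-4)$-connected map $A'\to P$. As $N$ is $(2c-2)$-connective, $\bS[A']\to\bS[P]$ lifts through $s$ under $\bS[A]$.

The object $M'=\cofib(\bS[A']\to E)$ is the fibre of $\bS[P,A']\to N$, so it is $(2c-3)$-connective. It has dimension at most $2c-1$. By an Eilenberg swindle, $E$ is obtained from $\bS[A']$ by attaching free cells of dimensions $2c-3$, $2c-2$ and $2c-1$.

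We realise these cells in order of dimension. Suppose that $C\to P$ realises those of dimension less than $j$. A $j$-cell over $b\in B$, with its map to $\bS[P]$, is an element of $\pi^s_j(P_b/C_b)$. We must lift it to $\pi_j(P_b,C_b)$. The space $C_b$ is $(c-2)$-connected. By the Hurewicz theorem the pair $(P_b,C_b)$ is $q$-connected, where $q=2c-4$ for $j=2c-3$, and $q=2c-3$ otherwise. By homotopy excision \cite[Proposition 4.28]{Hat} and Freudenthal's theorem, the map
\[\pi_j(P_b,C_b)\to\pi_j(P_b/C_b)\to\pi_j^s(P_b/C_b)\]
is onto if $j\le q+c-1$ and $j\le2q+1$. Both inequalities hold in all three cases, since $c\ge3$. So $s$ is realised.

Now let $C_u$, $u\in S^k$, be a family of realisations of $s$, with $k\le2c-2-n$. Replace $A$ by the colimit of the $C_u$ in spaces under $A$. This replaces $M$ by $\Sigma^{k+1}M$, which has dimension at most $2c-1$. We obtain a realisation $C$ with compatible maps $C_u\to C$. These are homology equivalences on simply connected fibres, hence equivalences, so the family is nullhomotopic. Thus the fibres of $\Real\to\Sec$ are $(2c-2-n)$-connected. Statements (1)--(3) follow from Recollection~\ref{rec}(1).
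\end{proof}

\section{Constructing complements}\label{sec:compl}

\subsection{Extension problems}
The passage from $X^{>K}$ to $X^K$ leads to the following problem.

\begin{defn}\label{def:ext}
Let $W$ be a finite group. An \emph{extension problem of type $(n,m)$} consists of
\begin{itemize}
\item maps of pairs of compact $W$-spaces $(F,\partial F)\to(Y,\partial Y)\to(Z,\partial Z)$, with $F$ and $Z$ both $W$-Poincar\'e;
\item a decomposition $(L_Y,C_Y)$ of the pair $Y$ along $F$ by compact pairs, with boundary $(L_{\partial Y},C_{\partial Y})$, such that $L_Y\to F$ has compact fibres;
\item an embedding $(L_\partial,C_\partial)$ of $\partial F$ in $\partial Z$, and a map $(L_{\partial Y},C_{\partial Y})\to(L_\partial,C_\partial)$ over $\partial Y\to\partial Z$.
\end{itemize}
We require the following.
\begin{enumerate}
\item On $J$-fixed points for $J\ne1$, the maps $(Y,\partial Y)\to(Z,\partial Z)$ and $(L_{\partial Y},C_{\partial Y})\to(L_\partial,C_\partial)$ are equivalences, and $(L_Y,C_Y)$ is an embedding.
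\item The components of $Z$ have dimension $n$, and those of $F$ have dimension at most $m\le n-3$. The underlying local systems of $\bS[Y,\partial Y]$ and $\bS[F,L_Y\cup\partial F]$ have dimension at most $m$.
\item The union $F_0$ of the $m$-dimensional components of $F$ is a summand of the pair $Y$, over which $L_Y$ and $C_Y$ are empty. Each component of $F_0$ has a single isotropy group.
\end{enumerate}
A \emph{solution} is an embedding $(L,C)$ of the pair $F$ in $Z$ with boundary $(L_\partial,C_\partial)$, together with a map $(L_Y,C_Y)\to(L,C)$ that extends the given one and is an equivalence on $J$-fixed points for $J\ne1$. We write $\Sol$ for the space of solutions.
\end{defn}

Write $i\colon F\to Z$ for the composite, and put
\[Y'=Y\cup_{\partial Y}\partial Z,\qquad L'=L_Y\cup_{L_{\partial Y}}L_\partial,\qquad C'=C_Y\cup_{C_{\partial Y}}C_\partial.\]
Then $(L',C')$ is a decomposition of $Y'$ along $F$, and a solution enlarges it by free cells. Let $(\nu,e)$ be the universal pair for $i$, and put $T=i_!\nu$ and $c=n-m$. The underlying local systems of $\nu$ and $T$ are $c$-connective.

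A \emph{stable solution} consists of $\mu\in\Loc_W(F)$, a map $\varphi\colon\nu_{L'}\to\mu$, and an extension of the section $\varphi e_{L'}$ of $i_!\mu$ from $Y'$ to $Z$. We require that this extension and $\varphi e_{L_\partial}$ form a universal element of $R(\mu)$. Let $\Stab$ be the space of stable solutions. The collapse of $(L_Y,C_Y)$ defines a $W$-spectrum
\[ Q=\cofib\bigl(\hom_F(\bS[F,L_Y\cup\partial F],\nu)\longrightarrow(Y,\partial Y)_*T\bigr).\]

\begin{lem}\label{lem:stab}
The space $\Stab$ is the space of nullhomotopies of a point of $\Omega^\infty Q_{hW}$, and is $(n-2m-2)$-connected. For each stable solution, $\nu_{L_\partial}\to\mu|_{\partial F}$ is an equivalence, and $\cofib(\varphi)$ is free and compact of dimension at most $n$.
\end{lem}

\begin{proof}
The collapse $e_{L_\partial}$ is universal for the boundary. So choosing $\mu$, the restriction of $\varphi$ to $\nu_{L_\partial}$, and an extension of $\varphi e_{L_\partial}$ over $Z$ amounts to choosing $\mu$ and an element of $R(\mu)$. By Lemma~\ref{lem:univ}, universality makes this choice contractible. We may thus take it to be $(\nu,e)$, and $\nu_{L_\partial}\simeq\nu|_{\partial F}$.

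What remains is a map $\varphi\colon\nu_{L_Y}\to\nu$ and a homotopy $h\colon e|_Y\simeq\varphi e_{L_Y}$, both prescribed on the boundary. This is a lift of a given point along the $W$-fixed points of
\[\hom_F(\nu_{L_Y},\nu)\longrightarrow\hom_{\partial F}(\nu_{L_{\partial Y}},\nu)\times_{\partial Y_*T}Y_*T,\]
a map with cofibre $Q$. For $J\neq1$, the spectrum $\Phi^JQ$ is the analogous cofibre for the embedding of $F^J$ in $Y^J\simeq Z^J$. It vanishes, since the collapse of this embedding and that of its boundary are universal. So $Q$ is free and $Q^W\simeq Q_{hW}$. By Definition~\ref{def:ext}(2), $Q$ is $(c-m)$-connective, and hence so is $Q_{hW}$. As $c-m=n-2m$, the first claim follows.

For $J\ne1$, the map $\Phi^J\varphi$ takes a universal element to a universal element, so it is an equivalence. Thus $\cofib(\varphi)$ is free. It is compact because $\nu_{L'}$ and $\nu$ are. It is also the cofibre of
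\[\bS[F,L_Y\cup\partial F]\longrightarrow\cofib(\nu|_{\partial F}\to\nu).\]
Here the source has dimension at most $m$. The target has dimension $n$, by duality for $F$ and $\nu\simeq D_F\otimes D_Z^{-1}$.
\end{proof}

We now apply \S\ref{sec:destab} twice, each time over a Borel construction, which we leave out of the notation.

\emph{The sphere.} A stable solution gives a factorisation $\bS[L']\to E_F\to\bS$ over $F_{hW}$, where $E_F$ is the fibre of $\bS\to\nu_{L'}\to\nu$. The cofibre of the first map is $M_F=\Sigma^{-1}\cofib(\varphi)$, of dimension at most $n-1$. Let $\Sph$ be the space of stable solutions with a realisation $L$ of this factorisation.

\emph{The complement.} Given a point of $\Sph$, put $A=C'\cup_{L'}L$. Then $Y'\simeq F\cup_LA$, and so $\bS[Y',A]\simeq T$ over $B=Z_{hW}$. An extension of $\bS[Y']\to T$ over $\bS=\bS[Z]$ is the same thing as a pushout square
\[
\begin{tikzcd} \bS[A]\ar[r]\ar[d] & E\ar[d]\\ \bS[Y']\ar[r] & \bS ,\end{tikzcd}
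\]
with $E$ the fibre of the extension. For our stable solution, $E=\fib(e)$. The cofibre of the top map is $M\simeq\bS[Z,Y']$, which is compact of dimension at most $n$ by Recollection~\ref{rec}(2). From now on $P$, $N$, $\pi$, $\Lambda$, $o$ and $\Real$ refer to this factorisation.

\begin{prop}\label{prop:crude}
The space $\Sph$ is $(n-2m-2)$-connected, and there is a map $\Sol\to\Sph$ with fibres $\Real$. In particular, $\Sol$ is $(n-2m-3)$-connected.
\end{prop}

\begin{proof}
Since $2c-3-(n-1)=n-2m-2$, the first claim follows from Lemma~\ref{lem:stab} and Proposition~\ref{prop:desusp}(1).

A solution gives the stable solution $(\nu_L,e_L)$. The objects $\bS[L,L']$, $\cofib(\varphi)$ and $\bS[Z,Y']$ are free. So identifying $(\nu_L,e_L)$ with a given stable solution is a problem over the Borel constructions. It consists of exhibiting $L$ as a realisation of $E_F$, and then $C$ as a realisation of $E$. We check that, conversely, any two such realisations form a solution. Regard $L$ and $C$ as $W$-spaces obtained from $L'$ and $A$ by attaching free cells.

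The fibres of $L\to F$ are simply connected homology spheres, hence spheres. Over $\partial F$ they agree with those of $L_\partial$, by Lemma~\ref{lem:stab}. The cofibre of $\nu_{L_Y}\to\nu$ is free and pointwise compact. So the fibres of $L\to F$ are equivariantly compact by Recollection~\ref{rec}(3), and hence so is $L$.

The map $F\cup_LC\simeq Y'\cup_AC\to Z$ is a fibrewise homology equivalence, by the square above. Its fibres are simply connected, because $C\to F\cup_LC$ and $C\to Z$ are both $2$-connected. So it is an equivalence. Since $M$ is compact and $C\to Z$ is $2$-connected, $C$ is compact by Recollection~\ref{rec}(3). Finally, the collapse is $e$, which is universal.

The last claim follows from Proposition~\ref{prop:desusp}(1), as $2c-3-n=n-2m-3$.
\end{proof}

\subsection{The critical dimension}\label{sec:crit}
In this subsection $n=2m+1$, so that $c=m+1$ and $n=2c-1$. Then $\Sph$ is nonempty. A point $\sigma\in\Sph$ lifts to a solution if and only if $o(\sigma)\in\bH:=H^n(M;\Lambda)$ vanishes. The pair $(Y,\partial Y)$ has dimension at most $n-3$, so Recollection~\ref{rec}(2) and duality give
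\[\bH\cong H^n(Z,\partial Z;\Lambda)_W\cong H_0(Z_{hW};\Lambda\otimes w),\]
where $w$ is the orientation system. This does not depend on $\sigma$.

The group $\pi=\pi_cT$ at $z\in Z$ is a sum of cyclic groups, each $\bZ$ or $\bZ/2$. There is one for each component of the fibre of $F_0\to Z$ over $z$. Accordingly, $\Lambda$ splits into a diagonal and an off-diagonal part. Let $\bH_\Delta\subseteq\bH$ be the summand given by the diagonal part.

Let $\gamma$ be a path in $Z$ from $f\in F_0$ to a point of $F_0$. The constant path and $\gamma$ determine generators $x,y\in\pi_f$, up to sign. Let $[\gamma]\in\bH$ be the class of $x\otimes y$. These classes generate $\bH$, and the constant paths generate $\bH_\Delta$. A basis of $\bH\otimes\bF_2$ is given by $\pi_0(F_0\times_ZF_0)$ modulo $W$ and reversal.

By duality, $(f,y)$ also gives a class $\langle\gamma\rangle$ in $H^m(F_0,\partial F_0;\pi)=\pi_1(F_0,\partial F_0)_*T$, and such classes generate this group. The image of $\langle\gamma\rangle$ in $\pi_1Q_{hW}$ acts on $\pi_0\Stab$ by changing the homotopy $h$ over $F_0$. It leaves $\varphi$ alone, so we may keep the same $L$.

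\begin{lem}\label{lem:var}
Let $\sigma\in\Sph$.
\begin{enumerate}
\item Changing $L$ changes $o(\sigma)$ by an element of $\bH_\Delta$, and every element occurs.
\item Let $\Gamma$ be the isotropy group of the starting point of $\gamma$. Acting by $\langle\gamma\rangle$ changes $o(\sigma)$, modulo $\bH_\Delta$, by
\[ v(\gamma)=\pm[\gamma]+\sum_{g\in\Gamma,\ g^2=1\ne g}[\bar\gamma\cdot g\gamma].\]
Each term of the sum has order at most two.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{1. A formula for $o$.} The map $A\to P$ consists of maps $C'\to P$ and $\lambda\colon L\to P$. Neither kind of change affects $E$, $P$ or $C'\to P$, since $C'$ lies over $\partial Z\cup(Y\setminus F_0)$. With $M_0=\cofib(\bS[C']\to E)$ there is a cofibre sequence $i_!M_F\to M_0\to M$. Let
\[\delta\colon H^{n-1}(M_F;\Lambda)\longrightarrow\bH\]
be its connecting map. Both groups are in top degree, so $\delta$ is obtained from the nonequivariant connecting map by taking coinvariants. That map is induced by $e$. As $e$ is universal, duality identifies $\delta$, up to sign, with the natural map $H_0(F_{hW};\Lambda\otimes w)\to H_0(Z_{hW};\Lambda\otimes w)$.

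This map is onto, because $\Lambda$ vanishes on the components of $Z$ that miss $F_0$. So $H^n(M_0;\Lambda)=0$, and $\bS[P]\to E$ has a section under $\bS[C']$. Fix one. It gives a retraction $\bS[P,C']\to N$, and hence a class $\rho\in H^{2m}(P,C';\Lambda)$ that restricts to the identity on $\pi_{2m}N$. The failure of the section to lie under $\bS[A]$ is $\lambda^*\rho\in H^{2m}(L,L';\Lambda)=H^{n-1}(M_F;\Lambda)$. Therefore
\begin{equation}\label{eq:o}
o(\sigma)=\pm\,\delta(\lambda^*\rho).
\end{equation}

\emph{2. Changing $L$.} Let $P_F$ and $\Lambda_F$ be the objects of \S\ref{sec:destab} for the factorisation through $E_F$. The system $\Lambda_F$ is supported on $F_0$, where it is generated by $x\otimes x$. By Proposition~\ref{prop:desusp}(3), the choices of $L$ form a torsor under $H^{2m}(M_F;\Lambda_F)$, which acts by changing the section of $\bS[P_F]\to E_F$. The map $\lambda$ factors through $P_F$. So acting by a class changes $\lambda^*\rho$ by the image of that class under $\Lambda_F\to\Lambda$. Under $\delta$, these images form exactly $\bH_\Delta$. This proves (1).

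\emph{3. Localising the change of $h$.} The quotient $(F_0/W,\partial F_0/W)$ is a Poincar\'e pair of dimension $m\ge2$. It has a relative CW structure of dimension $m$: use \cite{Wal65} for $m\ge3$, and for $m=2$ the fact that it is a surface \cite{EM,EL}. In each component the multiplicities of the $m$-cells in the fundamental cycle are coprime. After sliding cells, one of them has multiplicity one, and we may take $f$ over its centre. Then $\langle\gamma\rangle$ is supported on a cell $D^m\subseteq F_0$ with stabiliser $\Gamma$.

Over $D^m$ we have $L=D^m\times L_f$, where $L_f$ is a compact free $\Gamma$-space with underlying space $S^m$. The action of $\pi_1Q_{hW}$ on $h$ is through the norm. So it translates $\lambda$, in the torsor $P_f$, by the $\Gamma$-map
\[\alpha\colon\Sigma^m\bS\xrightarrow{\ \Delta\ }\Sigma^m\bS[\Gamma]\xrightarrow{\ y\ }\Sigma^{-1}T_f,\]
where $\Delta$ is the diagonal and the second map is the equivariant extension of $y$. Hence $\lambda^*\rho$ changes by the image of
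\[\psi^*\rho\in H_\Gamma^{2m}(S^m\times L_f;\Lambda_f)\cong H^m_\Gamma(L_f;\Lambda_f),\qquad\psi(s,l)=\lambda(l)+\alpha(s).\]

\emph{4. The universal example.} Put $T^u=\nu_f\oplus\Sigma^{m+1}\bS[\Gamma]$, with the map $\bS\to T^u$ given by $\bS\to\nu_f$ and zero. Let $E^u$, $P^u$, $N^u$, $\Lambda^u$ be the associated objects over $B\Gamma$. The evident map $T^u\to T_f$ induces a map
\[P^u=(P_F)_f\times\Omega^\infty\Sigma^m\bS[\Gamma]\longrightarrow P_f.\]
The map $\psi$ factors through it as $\psi^u(s,l)=(l,\Delta(s))$.

Now $E^u=\bS[L_f]\oplus\Sigma^m\bS[\Gamma]$ has dimension $m<2m$. So a class in $H^{2m}_\Gamma(P^u)$, with any coefficients, is the same thing as an equivariant homomorphism out of $\Lambda^u=\pi_{2m}N^u$. The same holds for subgroups of $\Gamma$. Thus $\rho$ pulls back to the image of the class $\rho^u$ that corresponds to the identity of $\Lambda^u$.

The group $\pi_{m+1}T^u$ has a basis consisting of $x$ and the elements of $\Gamma$, which map to $x$ and to the $gy$. Let $t_x,t_g\in H^m(P^u;\bZ)$ be the dual classes. The diagonal part of $\Lambda^u$ contributes only to $\bH_\Delta$. The off-diagonal part is a sum of induced modules, one for each $\Gamma$-orbit of unordered pairs of distinct basis elements. We evaluate the components of $\rho^u$ by Shapiro's lemma.
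\begin{itemize}
\item The pair $\{x,1\}$ has trivial stabiliser, and its component is $\pm t_xt_1$. This pulls back to a generator of $H^{2m}(S^m\times L_f;\bZ)$, and contributes $\pm[x\otimes y]=\pm[\gamma]$.
\item A pair $\{1,g\}$ with $g^2\ne1$ has trivial stabiliser, and its component is $\pm t_1t_g$. Both factors pull back to classes from $S^m$, so it contributes zero.
\item A pair $\{1,g\}$ with $g$ an involution has stabiliser $\langle g\rangle$. This group acts on the coefficients by $(-1)^m$; call that module $\bZ^\pm$. The component is Steenrod's equivariant square of $t_1$, pulled back along the $\langle g\rangle$-map $(t_1,t_g)\colon P^u\to K(\bZ,m)^2$.
\end{itemize}
In the last case, $(t_1,t_g)\circ\psi^u$ is the projection to $S^m$, followed by the fundamental class $\iota$ and the diagonal. So the class comes from $S^m\times B\langle g\rangle$, and is $2$-torsion. Modulo $2$ it equals $\sum_j\mathrm{Sq}^j(\iota)\,\tau^{m-j}=\iota\tau^m$, where $\tau$ generates $H^1(B\langle g\rangle;\bF_2)$. As $L_f$ is $(m-1)$-connected, $\tau^m$ is nonzero in $H^m_{\langle g\rangle}(L_f;\bF_2)$.

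By Recollection~\ref{rec}(2), the group $H^m_{\langle g\rangle}(L_f;\bZ^\pm)$ is cyclic, generated by the transfer of the nonequivariant generator. It contains a $2$-torsion class that is nonzero mod $2$. So it is $\bZ/2$, and our class is the generator. The contribution is $[y\otimes gy]=[\bar\gamma\cdot g\gamma]$, which has order at most two. Together with \eqref{eq:o} this proves (2).
\end{proof}

Let $V\subseteq\bH$ be generated by $\bH_\Delta$ and the $v(\gamma)$.

\begin{prop}\label{prop:crit}
Let $n=2m+1$.
\begin{enumerate}
\item If the isotropy groups of $F_0$ have odd order, then a solution exists.
\item If $Y=F$ and $L_Y=C_Y=\varnothing$, then the class of $o(\sigma)$ in $\bH/V$ is independent of $\sigma$. It vanishes if and only if a solution exists.
\item If $W$ fixes $F_0$, then $\bH/V$ is the $\bF_2$-vector space presented by \eqref{eq:arf}, with $W$ and $Z$ in place of $G$ and $X^e$.
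\end{enumerate}
\end{prop}

\begin{proof}
The changes in Lemma~\ref{lem:var} do not depend on $\sigma$ and can be reversed. So the set of values of $o$ is invariant under $V$. In (1) we have $v(\gamma)=\pm[\gamma]$, so that $V=\bH$.

In (2), the spectrum $\hom_F(\bS[F,\partial F],\nu)$ is $1$-connective. Hence $\pi_1Q_{hW}$ is generated by the $\langle\gamma\rangle$. As it acts transitively on $\pi_0\Stab$, the values of $o$ form a single coset of $V$.

For (3), each generator $[\gamma]$ of $\bH/V$ is a sum of elements of order at most two. So $\bH/V$ is a quotient of $\bH\otimes\bF_2$, and the relations are those of \eqref{eq:arf}.
\end{proof}

To treat higher homotopy groups, let $s\colon S^k\to\Sol$ be a map, for a problem of any type $(n,m)$ and $k\geq-1$. Multiply $F$, $Y$, $Z$, $L_Y$ and $C_Y$ by $(D^{k+1},S^k)$. On the boundary, use the total space of the family $s$ over $Z\times S^k$, and $(L_\partial,C_\partial)\times D^{k+1}$ over $\partial Z\times D^{k+1}$. This is an extension problem $\mathcal P_s$ of type $(n+k+1,m+k+1)$. It is critical when $k=n-2m-2$.

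Since $D^{k+1}$ is contractible, a solution of $\mathcal P_s$ is a decomposition $(L,C)$ of $Z$ receiving compatible maps from the members of $s$. These maps are equivalences on $L$ by the boundary condition, and hence on $C$ as in Lemma~\ref{lem:emb}(2). So solutions of $\mathcal P_s$ are the same as nullhomotopies of $s$. Propositions~\ref{prop:crude} and~\ref{prop:crit}(1) now give the following.

\begin{cor}\label{cor:odd}
If the isotropy groups of $F_0$ have odd order, then $\Sol$ is $(n-2m-2)$-connected.\qed
\end{cor}

\subsection{Proof of the main theorem}
Let $X_0$ and $k$ satisfy the hypotheses of Theorem~\ref{thm:A}. We use the notation of \S\ref{sec:strata}.

\begin{prop}\label{prop:embed}
Let $X$ be an admissible ad with isotropy groups of order at most $j$, and put $F=\coprod_{|H|=j}X^H$. Given compatible embeddings of the faces of $F$, the space of embeddings of $F$ in $X$ that extend them is $k$-connected.
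\end{prop}

\begin{proof}
The given embeddings glue, so we may treat $X$ as the pair $(X,\partial X)$. A $G$-space $C$ is built by running through the conjugacy classes of subgroups $K$ in order of decreasing size. At each step one chooses a space $C^K$ with $W_GK$-action and an equivariant map $C^{>K}\to C^K$. Compactness and the conditions on an embedding can be imposed one $K$ at a time.

So our space is the top of a finite tower. Each fibre of the tower is a product over the $W_GK$-orbits of elements $a=(K,Z_a)$. The factor for $a$ is the space of extensions of the decomposition of $X({>}a)\cup\partial X(a)$ to an embedding of $F(a)$ in $X(a)$, equivariant for the stabiliser $W\le W_GK$ of $a$. It suffices to show that each factor is $k$-connected.

If $|K|\ge j$ or $F(a)=\varnothing$, the factor is contractible. By Lemma~\ref{lem:emb}(2), the spaces already built satisfy $L(\bar b)\simeq L(b)$ and $C(\bar b)\simeq C(b)$. So their colimits over $b>a$ can be computed over $\Str_{>a}$. If $a$ is not a stratum, this poset has least element $\bar a$. The given decomposition is then already an embedding in $X(a)\simeq X(\bar a)$. By Lemma~\ref{lem:emb}(2) it is the only extension, so the factor is again contractible.

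In the remaining case $a$ is a stratum. Put $Z=X(a)$, $Y=X({>}a)$ and $n=n_a-t$. Let $m$ be the maximum of $n_b-t$ over the strata $b>a$ with $X(b)\ne\varnothing$. We claim that the factor is the solution space of an extension problem of type $(n,m)$.

Condition (1) of Definition~\ref{def:ext} holds by construction. Condition (2) follows from \eqref{eq:dim}, applied to $\bS[X(b),\partial X(b)]$ and to $\bS[F(b),L(b)\cup\partial F(b)]$. For (3), note that $F_0$ is the sum of the $X(b)$ over the strata $b=(H,Z_b)>a$ with $|H|=j$ and $n_b-t=m$. Among the strata $b'>a$ with $X(b')\ne\varnothing$, such a $b$ is maximal because $|H|=j$, and minimal because its dimension is largest. So $X(b)$ is a summand of $Y$. It has $L(b)=C(b)=\varnothing$, and its isotropy group in $W$ is $N_H(K)/K$.

Now $n-2m=n_a-2n_b+t$ for any $b$ attaining the maximum, and $t\ge0$. By hypothesis, either $k\le n-2m-3$, or else $k=n-2m-2$ and all isotropy groups of $F_0$ have odd order. Apply Proposition~\ref{prop:crude} in the first case and Corollary~\ref{cor:odd} in the second.
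\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We prove the following by induction on $j$, for all $r$ at once. \emph{Let $X$ be an admissible $r$-ad with isotropy groups of order at most $j$, and suppose given compatible Poincar\'e lifts of its faces to $\cI_j$. Then the space of Poincar\'e lifts of $X$ extending them is $k$-connected.} The theorem is the case $X=X_0$ and $j=|G|$.

For $j=0$ there is nothing to prove. Let $j>0$. By Lemmas~\ref{lem:emb}(1) and~\ref{lem:adm}, a Poincar\'e lift of $X$ consists of three successive choices, each extending the data given on the faces:
\begin{enumerate}
\item an embedding $(L,C)$ of $F$ in $X$;
\item a Poincar\'e lift of the $r$-ad $L$ to $\cI_{j-1}$;
\item a Poincar\'e lift of the $(r+1)$-ad $L\to C$ to $\cI_{j-1}$, all of whose faces have now been lifted.
\end{enumerate}
The first choice ranges over a $k$-connected space by Proposition~\ref{prop:embed}. The other two do so by Lemma~\ref{lem:adm} and the inductive hypothesis. Hence the total space is $k$-connected.
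\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Remark~\ref{rmk:sf}, $\Isov_G(X)$ is the space $\Sol$ for the extension problem of type $(d,m)$ with $W=G$, $Z=X$, $Y=F=X^G$ and empty boundary. Part (1) is therefore Proposition~\ref{prop:crit}(2) and (3).

For (2), put $k=d-2m-2\ge0$, and fix $\sigma\in\Sph$ with fibre $\Real$. As $\Sph$ is $k$-connected, $\pi_k\Real\to\pi_k\Sol$ is onto. By Proposition~\ref{prop:desusp}(3), $\pi_k\Real$ is $\bH=H^d(M;\Lambda)$, or a torsor under it if $k=0$.

Let $s\colon S^k\to\Real$ be a map. The problem $\mathcal P_s$ is critical, and has the same groups $\bH$ and $V$ for every $s$. The constant extension of $\sigma$ is a point of its space $\Sph$. The class $o$ of this point is the obstruction to extending the family of sections $S^k\to\Sec$ over $D^{k+1}$. So it is the class of $s$ in $\bH$; for $k=0$, it is the difference of the two points. By Proposition~\ref{prop:crit}(2), $s$ is nullhomotopic in $\Sol$ if and only if this class lies in $V$. Hence $\pi_k\Sol\cong\bH/V\cong\Arf(X)$.
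\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $U$ be the representation and $S^U$ its one-point compactification. Let $M$ be a closed connected oriented $m$-manifold with trivial action.

(1) Let $X_1$ be the equivariant connected sum of $S^U$ with $G\times(S^1\times S^{c-1})$ along a free orbit, and put $X=X_1\times M$. The group $\pi_1((X_1)_{hG})\cong G*\bZ$ acts on the universal cover of $X_1$. The stabilisers of the lifts of fixed points are the conjugates of $G$.

Given a path $\gamma$ in $X$ with fixed ends, project it to $X_1$ and lift it to the universal cover. Let $G_0$ and $G_1$ be the stabilisers of its two ends. Put $\chi(\gamma)=1\in\bF_2$ if $G_0\ne G_1$, and $\chi(\gamma)=0$ otherwise. Then $\chi$ is not identically zero, and it respects the first two relations in \eqref{eq:arf}.

For $1\ne g\in G$, the stabilisers associated to $\bar\gamma\cdot g\gamma$ are $G_1$ and $\tilde gG_1\tilde g^{-1}$, where $\tilde g\in G_0$ lifts $g$. In $G*\bZ$, the conjugates of $G$ are self-normalising, and distinct ones intersect trivially. So $\chi(\bar\gamma\cdot g\gamma)=\chi(\gamma)$. A group of even order has an odd number of involutions, so $\chi$ also respects the last relation. Thus $\Arf(X)\ne0$, and Theorem~\ref{thm:B}(2) applies.

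(2) Put $X=S^U\times M$ and $k=d-2m-2\geq-1$. Let $s\colon S^k\to\Isov_G(X)$ be constant at the structure given by the manifold. The problem $\mathcal P_s$ is critical, and its solutions are the elements of $\pi_{k+1}\Isov_G(X)$.

Here $X^G=M\sqcup M$, and each copy carries the fundamental group of $X$. So $X^G\times_{X^e}X^G$ has four components: two containing the constant paths, and two containing a path $\gamma$ between the copies and its reverse. All orientation systems are trivial, and $G$ acts trivially on these components and orientations. Hence, for $\mathcal P_s$, the group $\pi_1Q_{hG}$ is free abelian on $\langle\gamma\rangle$ and $\langle\bar\gamma\rangle$, while $\bH/\bH_\Delta$ is generated by $[\gamma]$.

By Lemma~\ref{lem:var}(2), the change of $o$ is a homomorphism $\bZ^2\to\bH/\bH_\Delta$ sending both generators to $\pm[\gamma]$. Its kernel is infinite. The constant solution has $o=0$, so by Lemma~\ref{lem:var}(1) infinitely many components of $\Stab$ lift to solutions of $\mathcal P_s$. Thus $\pi_{k+1}\Isov_G(X)$ is infinite.
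\end{proof}

\end{document}
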